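\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\title{Small values of the sum of divisors of the Euler function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
M\k{a}kowski and Schinzel conjectured that $\sigma(\phi(n))\geq n/2$ for all $n$, and Ford proved this with $39.4$ in place of $2$. Using a recent theorem of Hughes on shifted primes, we prove the conjecture for every $n$ such that $n/\phi(n)$ exceeds an absolute constant. We show that the best possible constant as $n/\phi(n)\to\infty$ is $\exp\left(-\int_1^\infty \rho(u)\,du/u\right)=0.593\ldots$, where $\rho$ is the Dickman function, and we describe the extremal integers. We also prove the conjecture when $\phi(n)$ has no small odd prime factor. The full conjecture remains open.
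\end{abstract}
\maketitle

\section{Introduction}\footnote{Keywords: Euler function, sum of divisors, shifted primes, Dickman function. AMS Subject Classification: 11A25, 11N25, 11N36.}
Write $\phi(n)$ for the Euler function and $\sigma(n)$ for the sum of the divisors of a positive integer $n$. The product formulas for these two functions give
\begin{equation}\label{product}
\frac{\sigma(\phi(n))}{n}=\prod_{p\mid n}\left(1-\frac1p\right)\prod_{q^e\| \phi(n)}\left(1+\frac1q+\cdots+\frac1{q^e}\right).
\end{equation}
The first product can be arbitrarily small. However, each prime $p\mid n$ brings the prime factors of $p-1$ into the second product. The question is how far the second product must compensate for the first.

The conjecture of M\k{a}kowski and Schinzel~\cite{MS}, which dates from 1964 (see also~\cite[B42]{G}), is that
\begin{equation}\label{conj}
\sigma(\phi(n))\geq \frac n2 \qquad \textrm{for all } n\geq 1.
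\end{equation}
It is not obvious that \eqref{product} is even bounded away from zero. This was proved by Pomerance~\cite{P} with Brun's sieve. Ford~\cite{F} then obtained $\sigma(\phi(n))\geq n/39.4$, which is the best bound known to us. Inequality \eqref{conj} has been verified for several special classes of integers (see Cohen~\cite{C}). Luca and Pomerance~\cite{LP} proved it on a set of density one.

Since $\sigma(\phi(n))\geq\phi(n)$, the content of Pomerance's theorem lies in the integers for which $n/\phi(n)$ is large. In this paper we find the exact constant for these integers. Let $\rho$ be the Dickman function, and put
$$
I=\int_1^\infty\frac{\rho(u)}u\,du,\qquad \kappa=e^{-I}.
$$
Numerically, $\kappa=0.593\ldots$. For our purpose it is enough to note that $\rho(u)=1-\log u$ on $[1,2]$ and $\int_0^\infty\rho(u)\,du=e^\gamma$, so that
$$
I\leq \log 2-\frac{\log^2 2}2+\frac{e^\gamma-3+2\log 2}2<0.537, \qquad \kappa>0.58.
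$$

We need information on the prime factors of $p-1$ that exceed $\sqrt p$. It comes from a theorem of Hughes~\cite[Theorem 3]{H}, whose method builds on~\cite{O} and~\cite{LWW}. We use the following special case. Let
$$
\Lambda_w(m)=\prod_{q\leq w}\frac q{q-1}\mathbf 1_{q\nmid m},
$$
where $q$ runs over primes. There is an absolute constant $B>0$ such that for large $x$ and $w=\log^B x$,
\begin{equation}\label{hughes}
\sum_{p\leq x}f(p-1)\log p=\sum_{m\leq x-1}f(m)\Lambda_w(m+1)+O\left(\frac x{(\log x)^{1/4}}\right),
\end{equation}
uniformly for all multiplicative functions $f$ with $|f|\leq 1$. The paper~\cite{H} is a recent preprint, and its constants are ineffective. We use \eqref{hughes} once, in Lemma 2.3. Every other result that our proofs quote is classical.

\begin{theorem}
There is an absolute constant $C$ such that for all $n\geq 2$,
$$
\frac{\sigma(\phi(n))}n\geq \kappa-\frac C{\log (n/\phi(n))}.
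$$
In particular, there is an absolute constant $C_1$ such that \eqref{conj} holds whenever $n/\phi(n)\geq C_1$, and whenever $\phi(n)$ is divisible by all primes up to $C_1$.
\end{theorem}

The proof has three steps. First, if \eqref{product} is small and $n/\phi(n)$ is large, then $\phi(n)$ misses very few small prime powers. Second, this allows us to replace the shifted primes by all integers $m$, with weight $1/(m\log m)$. Third, we solve the resulting extremal problem for integers by a rearrangement. The same argument identifies the extremal $n$. They are essentially the products of the primes $p$ for which $p-1$ is smooth.

\begin{theorem}
There is a sequence of integers $n$ along which
\begin{equation}\label{extremal}
\frac n{\phi(n)}\to\infty \qquad\textrm{and}\qquad \frac{\sigma(\phi(n))}n\to\kappa.
\end{equation}
Moreover, along any sequence satisfying \eqref{extremal} there are numbers $z=z(n)$ with the following property. The sum of $1/p$ over the primes that satisfy exactly one of the two conditions
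$$
p\mid n, \qquad\qquad p-1 \textrm{ has no prime factor above } z,
$$
tends to zero.
\end{theorem}

The known cases of equality in \eqref{conj} lie at the opposite extreme, where $\phi(n)$ is a power of $2$. Our last result shows that no counterexample can be obtained from them by introducing only large primes into $\phi(n)$. It does not depend on \eqref{hughes}.

\begin{theorem}
There is an effectively computable constant $C_2$ such that \eqref{conj} holds whenever $\phi(n)$ has no odd prime factor up to $C_2$. Among these integers, equality holds exactly for $n=2(2^{2^k}-1)$ with $0\leq k\leq 5$.
\end{theorem}

We do not prove \eqref{conj} in full. By the results above, a counterexample must have bounded $n/\phi(n)$, and $\phi(n)$ must be divisible by some, but not all, of the odd primes up to $\max(C_1,C_2)$. We comment on this remaining case in Section 6.

The letters $p$ and $q$ are reserved for primes, and $\log_2x$ stands for $\log\log x$. Constants implied by $O$ and $\ll$ are absolute. We let $\cP_z$ be the set of primes up to $z$. For a set $T$ of primes, $f_T$ is the indicator function of the positive integers all of whose prime factors lie in $T$, and
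$$
h(T):=\sum_{p\in T}\log\frac p{p-1},\qquad T^*:=\{p: f_T(p-1)=1\},\qquad J(T):=\sum_{m\geq2}\frac{f_T(m)}{m\log m}.
$$
Thus $\sum_m f_T(m)/m=e^{h(T)}$. If $S$ and $T$ are the sets of prime factors of $n$ and of $\phi(n)$, then $S\subseteq T^*$ and $h(S)=\log(n/\phi(n))$. Mertens' theorem states that $h(\cP_z)=\log_2z+\gamma+O(1/\log z)$ for $z\geq 2$. Hence there is a constant $c_0$ such that
\begin{equation}\label{mertens}
h(\cP_z)=\sum_{2\leq m\leq z}\frac1{m\log m}+c_0+O\left(\frac1{\log z}\right).
\end{equation}

\section{Lemmas}
The first lemma is the sieve argument that underlies~\cite{P} and~\cite{F}. We include the short proof.

\begin{lemma}
Let $T$ be a finite set of primes and let $X\geq2$. Then
\begin{equation}\label{tails}
h(T^*\setminus\cP_X)\ll\frac{e^{h(T)}}{\log X},\qquad \sum_{m>X}\frac{f_T(m)}{m\log m}\leq\frac{e^{h(T)}}{\log X}.
\end{equation}
Also,
\begin{equation}\label{crude}
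h(T^*)\leq h(T)+O(1).
\end{equation}
\end{lemma}
\begin{proof}[Proof of \eqref{tails}]
The second inequality is immediate. For the first, we may suppose that $2\in T$, since otherwise $T^*=\{2\}$. A prime $p\in T^*$ with $\sqrt x<p\leq x$ avoids the class $0$ modulo every $q\leq\sqrt x$. It also avoids the class $1$ if $q\notin T$. By Brun's sieve~\cite[Theorem 2.2]{HR}, for $x\geq 2$,
$$
|T^*\cap\cP_x|\ll \sqrt x+x\prod_{q\leq\sqrt x}\left(1-\frac1q\right)\prod_{\substack{q\leq\sqrt x\\ q\notin T}}\left(1-\frac1q\right)\ll\frac{xe^{h(T)}}{\log^2x}.
$$
Partial summation gives the first inequality.
\end{proof}
\begin{proof}[Proof of \eqref{crude}]
Take $\log X=e^{h(T)}$. Then $h(\cP_X)=h(T)+O(1)$, and the primes of $T^*$ above $X$ contribute $O(1)$ by \eqref{tails}.
\end{proof}

If a prime power $d$ does not divide $\phi(n)$, then $n$ has no prime factor congruent to $1$ modulo $d$. This reduces $n/\phi(n)$ at every scale beyond $d$. The next lemma measures the effect.

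\begin{lemma}
Let $n\geq3$ satisfy $\sigma(\phi(n))\leq n$. Let $T$ be the set of prime factors of $\phi(n)$, let $H=h(T)$, and define $y$ by $\log y=e^{8H/9}$. For each prime $q$, let $d_q$ be the least power of $q$ that does not divide $\phi(n)$. Then
\begin{equation}\label{size}
H=\log\frac n{\phi(n)}+O(1),
\end{equation}
and
\begin{equation}\label{missing}
\sum_{q\,:\,d_q\leq y}\frac1{\phi(d_q)}\ll\frac1H.
\end{equation}
\end{lemma}
\begin{proof}[Proof of \eqref{size}]
Let $S$ be the set of prime factors of $n$. By hypothesis,
$$
e^{h(S)}=\frac n{\phi(n)}\geq\frac{\sigma(\phi(n))}{\phi(n)}\geq\prod_{q\in T}\left(1+\frac1q\right)\geq\frac{e^H}{\zeta(2)}.
$$
In the other direction, $h(S)\leq h(T^*)\leq H+O(1)$ by \eqref{crude}.
\end{proof}
\begin{proof}[Proof of \eqref{missing}]
We may assume that $H$ is large. Since $\phi(n)$ is even, every $d_q$ is at least $3$. So each term of the sum is at most $1/2$. Let $\cD$ be any set of numbers $d_q\leq y$ for which
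$$
\lambda:=\sum_{d\in\cD}\frac1{\phi(d)}\leq1.
$$
No prime of $S$ is congruent to $1$ modulo a member of $\cD$, and the members of $\cD$ are pairwise coprime. Bonferroni's inequality gives
$$
|S\cap\cP_x|\leq\pi(x)-\sum_{d\in\cD}\pi(x;d,1)+\sum_{\substack{d,d'\in\cD\\ d<d'}}\pi(x;dd',1).
$$
The moduli here are distinct, and they are at most $x^{2/5}$ if $x\geq y^5$. For such $x$, the Bombieri--Vinogradov theorem and the inequality $1-\lambda+\lambda^2/2\leq1-\lambda/2$ yield
$$
|S\cap\cP_x|\leq\left(1-\frac\lambda2\right)\frac x{\log x}+O\left(\frac x{\log^2x}\right).
$$

Define $Z$ by $\log Z=e^H$, so that $Z\geq y^5$. We estimate $h(S)$ by Mertens' theorem up to $y^5$, by partial summation from $y^5$ to $Z$, and by \eqref{tails} beyond $Z$. The result is
$$
h(S)\leq\frac{8H}9+\left(1-\frac\lambda2\right)\frac H9+O(1)=H-\frac{\lambda H}{18}+O(1).
$$
Comparing with \eqref{size}, we find $\lambda\ll1/H$. In particular $\lambda<1/2$.

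If the whole sum in \eqref{missing} exceeded $1$, some choice of $\cD$ would have $1/2<\lambda\leq1$, which is impossible. So we may take $\cD$ to consist of all $d_q\leq y$, and \eqref{missing} follows.
\end{proof}

We now pass from shifted primes to integers.

\begin{lemma}
Let $x$ be large, let $L=\log x$, and let $T$ be a set of primes containing all primes up to $\exp(L^{4/5})$. Then
$$
\sum_{p\leq x}f_T(p-1)\log p=\sum_{m\leq x}f_T(m)+O\left(xL^{-1/4}\right).
$$
\end{lemma}
\begin{proof}
We have $f_T(m)=\sum_{d\mid m}g(d)$, where $g(d)=\mu(d)$ if $d$ has no prime factor in $T$, and $g(d)=0$ otherwise. By \eqref{hughes}, it is enough to show that
$$
\sum_{d\leq x-1}g(d)\sum_{j\leq(x-1)/d}\bigl(\Lambda_w(dj+1)-1\bigr)\ll xL^{-1/4},
$$
where $w=L^B$. Put $M=\exp(L^{1/2})$, and consider only those $d$ with $g(d)\neq0$.

Suppose first that $d\leq x/M$. No prime $q\leq w$ divides $d$, so the condition $q\nmid dj+1$ removes exactly one class of $j$ modulo $q$. The variable $j$ runs over an interval of length at least $M/2$, and $\log M/\log w\gg L^{1/2}/\log L$. By the fundamental lemma of the sieve~\cite[Theorem 2.5]{HR}, the inner sum is $O(x/(dL^2))$. These $d$ contribute $O(x/L)$ in total.

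If $d>x/M$, then $j<M$. For a given $j$, the integer $d\leq x/j$ has no prime factor up to $\exp(L^{4/5})$. By Brun's sieve there are $O(x/(jL^{4/5}))$ choices for it. Since $\Lambda_w\ll\log w\ll\log L$, these terms contribute
$$
\ll \log L\sum_{j<M}\frac x{jL^{4/5}}\ll xL^{-3/10}\log L\ll xL^{-1/4}.
$$
This proves the lemma.
\end{proof}

\begin{corr}
Let $y$ be large, and let $T$ be a finite set of primes containing $\cP_y$. Then
\begin{equation}\label{transfer}
h(T^*)=J(T)+c_0+O\left(\frac{e^{h(T)}}{(\log y)^{5/4}}\right).
\end{equation}
\end{corr}
\begin{proof}
Define $X$ by $\log X=(\log y)^{5/4}$. We compare the sums $h(T^*)$ and $J(T)$ in three ranges.

Every prime $p\leq y$ lies in $T^*$, and $f_T(m)=1$ for $m\leq y$. By \eqref{mertens}, the parts of the two sums up to $y$ differ by $c_0+O(1/\log y)$.

Lemma 2.3 applies for every $x\in[y,X]$. Partial summation with the weight $1/(t\log t)$ gives
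$$
\sum_{y<p\leq X}\frac{f_T(p-1)}p-\sum_{y<m\leq X}\frac{f_T(m)}{m\log m}\ll\frac1{(\log y)^{5/4}}+\int_y^\infty\frac{dt}{t(\log t)^{5/4}}\ll\frac1{(\log y)^{1/4}}.
$$
Replacing $1/p$ by $\log(p/(p-1))$ changes this by $O(1/y)$.

Beyond $X$ we use \eqref{tails}. Since $e^{h(T)}\geq e^{h(\cP_y)}\gg\log y$, all the errors are within the bound stated in \eqref{transfer}.
\end{proof}

The constant $I$ enters through the value of $J$ on an initial segment of the primes.

\begin{lemma}
For large $z$,
$$
J(\cP_z)+c_0=h(\cP_z)+I+O\left(\frac{\log_2z}{\log z}\right).
$$
\end{lemma}
\begin{proof}
Uniformly for $t\geq z\geq2$ we have (see~\cite[Chapter III.5]{T})
$$
\sum_{m\leq t}f_{\cP_z}(m)=t\rho\left(\frac{\log t}{\log z}\right)+O\left(\frac t{\log z}\right).
$$
Put $X=z^{\log z}$. Partial summation and the substitution $t=z^u$ give
$$
\sum_{z<m\leq X}\frac{f_{\cP_z}(m)}{m\log m}=\int_1^{\log z}\frac{\rho(u)}u\,du+O\left(\frac{\log_2z}{\log z}\right).
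$$
The integral equals $I+O(1/\log z)$. The terms $m>X$ contribute $O(1/\log z)$ by \eqref{tails}, and the terms $m\leq z$ are evaluated by \eqref{mertens}.
\end{proof}

Next we show that initial segments are extremal for $J$. We write $1/(m\log m)$ as an integral of powers of $m$, a device that is standard in the study of primitive sets (see for example~\cite{BM}).

\begin{lemma}
Let $T$ be a finite set of primes, and let $z\geq 2$ satisfy $h(T)\leq h(\cP_z)$. Then
\begin{equation}\label{rearrange}
J(T)\leq J(\cP_z).
\end{equation}
Moreover, for each $\epsilon>0$ there is $c(\epsilon)>0$ such that if in addition $h(T\setminus\cP_z)\geq\epsilon$ and $z$ is large in terms of $\epsilon$, then
\begin{equation}\label{stable}
J(T)\leq J(\cP_z)-c(\epsilon).
\end{equation}
\end{lemma}
\begin{proof}[Proof of \eqref{rearrange}]
For $s\geq 0$, put $F_T(s)=\prod_{p\in T}(1-p^{-1-s})^{-1}$. Since $1/(m\log m)=\int_0^\infty m^{-1-s}\,ds$, we have
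\begin{equation}\label{laplace}
J(\cP_z)-J(T)=\int_0^\infty\bigl(F_{\cP_z}(s)-F_T(s)\bigr)\,ds.
\end{equation}
Let $G(v)=-\log(1-e^{-v})$ for $v>0$, and for real $t>1$ let
$$
r_s(t)=\frac{G((1+s)\log t)}{G(\log t)}.
$$
Then $h(T)=\sum_{p\in T}G(\log p)$ and $\log F_T(s)=\sum_{p\in T}r_s(p)G(\log p)$.

We claim that $r_s(t)$ is nonincreasing in $t$. Put $E(v)=-vG'(v)/G(v)$. Expanding $G$ in powers of $e^{-v}$, we obtain
$$
\frac1{E(v)}=\frac{(e^v-1)G(v)}v=\sum_{j\geq1}\frac1{j(j+1)}\cdot\frac{1-e^{-jv}}v.
$$
Every term decreases with $v$, so $E$ is increasing. Therefore
$$
v\frac d{dv}\log\frac{G((1+s)v)}{G(v)}=E(v)-E((1+s)v)\leq0,
$$
which is the claim.

The hypothesis says that $h(\cP_z\setminus T)\geq h(T\setminus\cP_z)$. By the claim,
\begin{equation}\label{gain}
\begin{aligned}
\log\frac{F_{\cP_z}(s)}{F_T(s)}&\geq r_s(z)h(\cP_z\setminus T)-\sum_{p\in T\setminus\cP_z}r_s(p)G(\log p)\\
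&\geq\sum_{p\in T\setminus\cP_z}\bigl(r_s(z)-r_s(p)\bigr)G(\log p).
\end{aligned}
\end{equation}
All terms of the last sum are nonnegative. So the integrand in \eqref{laplace} is nonnegative.
\end{proof}
\begin{proof}[Proof of \eqref{stable}]
Let $b=e^{\epsilon/3}$. For large $z$, Mertens' theorem gives $h(\cP_{z^b}\setminus\cP_z)\leq\epsilon/2$, and so $h(T\setminus\cP_{z^b})\geq\epsilon/2$. Take $s=u/\log z$ with $1\leq u\leq2$. Since $r_s(t)=t^{-s}(1+O(1/t))$ for $t\geq 2$, there is $\delta>0$, depending only on $\epsilon$, such that
$$
r_s(z)-r_s(z^b)=e^{-u}-e^{-bu}+O(1/z)\geq\delta.
$$
By \eqref{gain}, $F_T(s)\leq e^{-\delta\epsilon/2}F_{\cP_z}(s)$. Also,
$$
F_{\cP_z}(s)\geq\sum_{m\leq z}m^{-1-s}\geq e^{-2}\log z.
$$
These values of $s$ form an interval of length $1/\log z$. Hence they contribute at least $e^{-2}(1-e^{-\delta\epsilon/2})$ to \eqref{laplace}.
\end{proof}

Together, the last three results give a sharp form of \eqref{crude}.

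\begin{corr}
Let $y$ be large, and let $T$ be a finite set of primes such that
\begin{equation}\label{admissible}
\cP_y\subseteq T,\qquad h(T)\leq\frac98\log_2y+1.
\end{equation}
Then
\begin{equation}\label{sharp}
h(T^*)\leq h(T)+I+O\left((\log y)^{-1/8}\right).
\end{equation}
If $T$ is of the form $\cP_z$, then \eqref{sharp} holds with equality.
\end{corr}
\begin{proof}
Under \eqref{admissible}, the error term in \eqref{transfer} is $O((\log y)^{-1/8})$. Let $z$ be the least prime with $h(\cP_z)\geq h(T)$. Then $\cP_y\subseteq\cP_z$, so that $z>y/2$ and $h(\cP_z)=h(T)+O(1/y)$. Now apply \eqref{transfer}, \eqref{rearrange} and Lemma 2.4 in this order. If $T=\cP_z$, nothing is lost in \eqref{rearrange}.
\end{proof}

\section{Proof of Theorem 1.1}
Since $\kappa<1$, we may assume that $\sigma(\phi(n))\leq n$. By increasing $C$, we may also assume that $n/\phi(n)$ is large. Let $S$ be the set of prime factors of $n$, and let $T$, $H$, $y$ and $d_q$ be as in Lemma 2.2. By \eqref{size}, both $H$ and $y$ are large. Put
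$$
T_1=T\cup\cP_y.
$$

If $q^e\|\phi(n)$ with $e\geq0$, then $d_q=q^{e+1}$ and $\sigma(q^e)/q^e=(1-1/d_q)/(1-1/q)$. Hence
$$
\log\frac{\sigma(\phi(n))}{\phi(n)}=h(T_1)+\sum_{q\in T_1}\log\left(1-\frac1{d_q}\right).
$$
The terms with $d_q\leq y$ contribute $O(1/H)$ by \eqref{missing}. If $q\in T_1$ and $d_q>y$, then $d_q\neq q$, because either $q\leq y$ or $q\mid\phi(n)$. So these $d_q$ are distinct squarefull numbers above $y$, and they contribute $O(y^{-1/2})$. Thus
\begin{equation}\label{abundancy}
\log\frac{\sigma(\phi(n))}{\phi(n)}=h(T_1)+O\left(\frac1H\right).
\end{equation}

The left side of \eqref{abundancy} is at most $H=\frac98\log_2y$. It follows that $T_1$ satisfies \eqref{admissible}. Since $S\subseteq T^*\subseteq T_1^*$, Corollary 2.2 gives
$$
h(S)\leq h(T_1^*)\leq h(T_1)+I+O(e^{-H/9}).
$$
Combining this with \eqref{abundancy}, we obtain
$$
\log\frac{\sigma(\phi(n))}n=\log\frac{\sigma(\phi(n))}{\phi(n)}-h(S)\geq-I+O\left(\frac1H\right).
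$$
In view of \eqref{size}, this is the inequality of the theorem.

As $\kappa>1/2$, it follows that \eqref{conj} holds when $n/\phi(n)$ is large enough. Finally, suppose that $\phi(n)$ is divisible by all primes up to $C_1$ and that \eqref{conj} fails. Then
$$
\frac n{\phi(n)}>2\,\frac{\sigma(\phi(n))}{\phi(n)}\geq2\prod_{q\leq C_1}\left(1+\frac1q\right).
$$
For large $C_1$ this contradicts what we have just shown. Theorem 1.1 is proved.

\medskip
\noindent\textbf{Remarks.}

\noindent 1. If $n$ is odd, then $\phi(2n)=\phi(n)$. Applying the theorem to $2n$, we see that $\sigma(\phi(n))\geq(2\kappa+o(1))n$ as $n/\phi(n)\to\infty$ through odd $n$.

\noindent 2. The primes in $(y,y^2]$ already have reciprocal sum $\log2+o(1)$. Whether such a prime lies in $\cP_y^*$ depends on the prime factors of $p-1$ above $\sqrt p$. This is why our argument needs more than the Bombieri--Vinogradov theorem, even to reach the constant $1/2$.

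\section{Proof of Theorem 1.2}
For large $y$, let $n_y$ be the product of the primes $p\in\cP_y^*$ with $p\leq\exp(\log^2y)$. The set $\cP_y$ satisfies \eqref{admissible}. By \eqref{tails} and the case of equality in Corollary 2.2,
$$
\log\frac{n_y}{\phi(n_y)}=h(\cP_y^*)+o(1)=h(\cP_y)+I+o(1).
$$
All prime factors of $\phi(n_y)$ are at most $y$, so $\sigma(\phi(n_y))/\phi(n_y)\leq e^{h(\cP_y)}$. Therefore $\sigma(\phi(n_y))/n_y\leq\kappa+o(1)$. Theorem 1.1 gives the reverse inequality, and so the integers $n_y$ satisfy \eqref{extremal}.

Now take any sequence satisfying \eqref{extremal}, and keep the notation of Section 3. By \eqref{extremal} and \eqref{abundancy},
\begin{equation}\label{tight}
h(S)=h(T_1)+I+o(1).
\end{equation}
Let $z$ be the least prime with $h(\cP_z)\geq h(T_1)$. Then $\cP_y\subseteq\cP_z$ and $h(\cP_z)=h(T_1)+o(1)$. By \eqref{transfer}, \eqref{tight} and Lemma 2.4,
$$
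J(T_1)+c_0=h(T_1^*)+o(1)\geq h(S)+o(1)=J(\cP_z)+c_0+o(1).
$$
In view of \eqref{stable}, this forces $h(T_1\setminus\cP_z)\to0$.

Put $T_2=T_1\cup\cP_z$. Then $h(T_2)=h(T_1)+o(1)=H+o(1)$, so both $T_2$ and $\cP_z$ satisfy \eqref{admissible}. Corollary 2.2 gives
$$
h(T_2^*)\leq h(T_1)+I+o(1),\qquad h(\cP_z^*)=h(T_1)+I+o(1).
$$
The set $T_2^*$ contains both $S$ and $\cP_z^*$. Together with \eqref{tight}, this shows that $h(T_2^*\setminus S)$ and $h(T_2^*\setminus\cP_z^*)$ tend to zero. The union of these two sets contains the symmetric difference of $S$ and $\cP_z^*$. Since $1/p\leq\log(p/(p-1))$, Theorem 1.2 follows.

\section{Proof of Theorem 1.3}
Let $C_2\geq19$ be a constant to be chosen. Write $\phi(n)=2^vm$ with $m$ odd. Let $U$ be the set of prime factors of $m$, and put $\tau=h(U)$. All members of $U$ exceed $C_2$. Divide the odd prime factors of $n$ into the set $S_0$ of Fermat primes and the set $S_1$ of the others. By \eqref{product},
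\begin{equation}\label{split}
\frac{\sigma(\phi(n))}n\geq\frac12\left(\frac{\sigma(2^v)}{2^v}e^{-h(S_0)}\right)\left(\frac{\sigma(m)}me^{-h(S_1)}\right),
\end{equation}
with equality exactly when $n$ is even. We show that both factors in parentheses are at least $1$.

Write $S_0=\{2^{2^i}+1: i\in A\}$. Then $\sum_{i\in A}2^i\leq v$. When the product
$$
e^{h(S_0)}=\prod_{i\in A}\left(1+2^{-2^i}\right)
$$
is expanded, it becomes a sum of distinct terms $2^{-j}$ with $0\leq j\leq v$. So the first factor is at least $1$. It equals $1$ exactly when $A=\{0,\ldots,k-1\}$ and $v=2^k-1$ for some $k\geq0$.

If $m=1$, then $S_1$ is empty and the second factor equals $1$. Suppose that $m>1$, so that $\tau>0$. For $q\geq19$ we have
$$
\log\left(1+\frac1q\right)\geq\frac1{q+1}\geq\frac{0.9}{q-1}\geq0.9\log\frac q{q-1}.
$$
Hence $\log(\sigma(m)/m)\geq0.9\tau$. We will prove that
\begin{equation}\label{goal}
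h(S_1)<0.9\tau,
\end{equation}
so that the second factor is greater than $1$.

Each $p\in S_1$ has the form $p=2^ja+1$ with $j\geq1$, $a>1$ and $f_U(a)=1$. In particular $p>C_2$. Since $3$ divides neither $p$ nor $p-1$, we have $p\equiv2\pmod3$. So $a$ determines the parity of $j$, and the sum of $2^{-j}$ over the possible $j$ is at most $2/3$. It follows that
$$
h(S_1)\leq\sum_{p\in S_1}\frac1{p-1}\leq\frac23\sum_{a>1}\frac{f_U(a)}a=\frac23(e^\tau-1).
$$
If $\tau\leq1/2$, then $e^\tau-1<1.3\tau$, and \eqref{goal} follows.

If $\tau>1/2$, define $Z$ by $\log Z=e^\tau\log C_2$. For the primes of $S_1$ up to $Z$ we use Mertens' theorem for the class $2$ modulo $3$. For those above $Z$ we use \eqref{tails} with $T=U\cup\{2\}$. This gives
$$
h(S_1)\leq\frac12\log\frac{\log Z}{\log C_2}+O\left(\frac1{\log C_2}\right)+O\left(\frac{e^\tau}{\log Z}\right)=\frac\tau2+O\left(\frac1{\log C_2}\right),
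$$
with effective constants. Choose $C_2$ so that the last error term is at most $1/10$. Then $h(S_1)<0.7\tau$, and \eqref{goal} holds in this case too.

We have proved \eqref{conj}. By \eqref{split}, equality holds exactly when $n$ is even, $m=1$, $A=\{0,\ldots,k-1\}$ and $v=2^k-1$. These conditions say that $n$ is twice the product of the first $k$ Fermat numbers, all of which are prime. This product is $2^{2^k}-1$. The first five Fermat numbers are prime and $2^{32}+1$ is not, so the possible values are $0\leq k\leq5$. Theorem 1.3 is proved.

\section{Heuristics}
This section is not a proof. It describes what we expect in the range that our theorems leave open.

For a finite set $T$ of primes containing $2$, put $\kappa(T)=\exp(h(T)-h(T^*))$. If $n$ is the product of a long initial segment of $T^*$, and if every prime of $T$ divides $\phi(n)$ to a high power, then \eqref{product} is close to $\kappa(T)$. Lemma 2.5 suggests that the sets most likely to give a counterexample are close to initial segments of the primes.

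If the five known Fermat primes are the only ones, then $\kappa(\cP_2)=\frac12(1-2^{-32})^{-1}$. Summing over the small members of $\cP_3^*$ and $\cP_5^*$ suggests that $\kappa(\cP_3)$ and $\kappa(\cP_5)$ are both about $0.52$. By Corollary 2.2, $\kappa(\cP_y)$ tends to $0.593\ldots$ as $y\to\infty$. These values support \eqref{conj}. They also indicate that the constant $1/2$ is due to the Fermat primes, and does not reflect the distribution of large shifted primes.

\medskip
\noindent\textbf{Remarks.}

\noindent To complete a proof of \eqref{conj} along these lines, one would need a numerically explicit form of Corollary 2.1 that is accurate to a few hundredths and is valid from a point within the reach of computation. The estimate \eqref{hughes} does not provide this.

\end{document}
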